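# A short proof of the invariance and naturality of the knot lattice space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niemi-Colvin proved that the doubly filtered knot lattice space, with its two involutions, is an invariant of a generalized algebraic knot in a rational homology sphere, and that it is natural up to contractible choice. We give a short proof of both statements. One exchange argument treats both filtrations and all five blow-ups. The homotopy inverse of a blow-down is given by a formula, the homotopies are made of straight lines, and naturality follows from the convexity of cubes.

## 1. Definitions and results

### The knot lattice space

A *marked forest* $\Gamma$ is a finite forest with one unweighted vertex $v_0$ and integer weights on the set $\mathcal V$ of remaining vertices. On $L=\mathbb Z^{\mathcal V}$, let $v\cdot v$ be the weight of $v$. For $u\ne v$, let $u\cdot v$ be $1$ if $u$ and $v$ are adjacent and $0$ otherwise. We require this form to be negative definite, and use it to regard $L^*$ as a subgroup of $L_{\mathbb R}$. Define $\lambda\in L^*$ by $\lambda\cdot v=1$ if $v$ is adjacent to $v_0$, and $\lambda\cdot v=0$ otherwise.

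Draw an oriented unknot for each vertex and a positive clasp for each edge, and attach 2-handles to $B^4$ along the weighted unknots. This gives a plumbing $Z$ and a rational homology sphere $Y=\partial Z$. The unknot of $v_0$ becomes an oriented knot $K\subset Y$. The generalized algebraic knots in rational homology spheres of [NC] are presented in this way by the dual graphs of their resolutions. Writing $\operatorname{Char}(L)\subset L^*$ for the characteristic vectors, we have the usual identifications
$$\operatorname{Spin}^c(Z)=\operatorname{Char}(L),\qquad \operatorname{Spin}^c(Y)=\operatorname{Char}(L)/2L,\qquad H^2(Y)=L^*/L .$$

Fix a coset $\mathfrak t\in\operatorname{Char}(L)/2L$. The *knot lattice space* $X(\Gamma,\mathfrak t)$ is $L_{\mathbb R}$, divided into the closed cubes
$$k+2\sum_{v\in E}[0,1]\,v\qquad(k\in\mathfrak t,\ E\subset\mathcal V).$$
It has two heights $h_0,h_1$, called $h_U,h_V$ in [NC]. On vertices,
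$$h_i(k)=\frac{(k+2i\lambda)^2+|\mathcal V|}{4}\qquad(i=0,1).$$
Since $k+2i\lambda$ is characteristic, each $h_i$ takes its values in one coset of $2\mathbb Z$. The height $h_i(c)$ of a cube is the minimum over its vertices. The height of a point $x$ is that of the smallest cube $\langle x\rangle$ containing it. In particular, $h_i(x)\ge h_i(c)$ whenever $x\in c$.

A continuous map is *filtered* if it decreases neither height. A homotopy is filtered if each of its stages is. The two involutions are
$$J(x)=-x,\qquad J_{v_0}(x)=-x-2\lambda .$$
They carry $X(\Gamma,\mathfrak t)$ to $X(\Gamma,-\mathfrak t)$ and $X(\Gamma,-\mathfrak t-2\lambda)$ respectively. The first preserves $h_0$. The second exchanges $h_0$ and $h_1$, so it is *skew-filtered*: it is filtered once the heights of the target are exchanged.

The *knot lattice complex* is
$$C(\Gamma,\mathfrak t)=\bigoplus_{m,n}C^{\rm cell}_*\bigl(\{h_0\ge m,\ h_1\ge n\};\mathbb Z\bigr),$$
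where $m,n$ run over the two cosets. The variables $U$ and $V$ act by the inclusions that lower $m$ and $n$ by $2$. A $d$-cell in the summand $(m,n)$ has bigrading $(m+d,n+d)$. The complex is free over $\mathbb Z[U,V]$ on the cubes. The map $J_{v_0}$ acts on $\bigoplus_{\mathfrak t}C(\Gamma,\mathfrak t)$, and $J$ acts after setting $V=1$.

A *signed isomorphism* of weighted forests is an isometry $g:L_1\to L_2$ that sends each vertex to plus or minus a vertex. For marked forests we also require $g\lambda_1=\lambda_2$. Such a $g$ maps $X(\Gamma_1,\mathfrak t)$ isomorphically to $X(\Gamma_2,g\mathfrak t)$, preserving cubes and heights and commuting with both involutions.

### The theorems

All diffeomorphisms below preserve the orientations of the manifolds and of the knots.

**Theorem A** (invariance; [NC, Theorems 1.1 and 1.2]). *Let $\Gamma_1,\Gamma_2$ be marked forests and $f:(Y_1,K_1)\to(Y_2,K_2)$ a diffeomorphism. There are filtered homotopy equivalences*
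$$X(\Gamma_1,\mathfrak t)\to X(\Gamma_2,f_*\mathfrak t),\qquad \mathfrak t\in\operatorname{Spin}^c(Y_1),$$
*which commute with $J$ up to $h_0$-filtered homotopy and with $J_{v_0}$ up to skew-filtered homotopy. Likewise, there are bigraded chain homotopy equivalences $C(\Gamma_1,\mathfrak t)\to C(\Gamma_2,f_*\mathfrak t)$ over $\mathbb Z[U,V]$ which commute with $J$ and $J_{v_0}$ up to homotopy.*

For naturality we recall the groupoid $\mathcal C$ of [NC, §2.1]. Its objects are triples $(Y,K,\mathfrak t)$ as above that are given as links of weak nested singularities, that is, of a normal surface together with a curve. Each singularity has a minimal good resolution. Every good resolution $\pi$ is obtained from it by blowing up points, which changes the dual graph $\Gamma_\pi$ by the moves of Section 2.

A morphism $f$ of $\mathcal C$ is a diffeomorphism of triples that extends over the minimal resolutions, respecting the disc bundles and the oriented disc bounded by $K$. It is taken up to isotopy through such maps. The extension induces a signed isomorphism $\Phi(f)$ on $H_2$, which can be read off from how $f$ permutes the circle bundles and orients their fibres. Thus $\Phi$ is a functor from $\mathcal C$ to doubly filtered spaces. It is called $F_{\min}$ or $\Phi_{\min}$ in [NC].

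**Theorem B** (naturality; [NC, Theorem 1.3]). *There is a topologically enriched category $\widetilde{\mathcal C}$ over $\mathcal C$, with objects the pairs $(\pi,\mathfrak t)$, whose morphism spaces have one contractible component $M_f$ for each morphism $f$ of $\mathcal C$ between the underlying triples. The assignment $(\pi,\mathfrak t)\mapsto X(\Gamma_\pi,\mathfrak t)$ extends to a continuous functor from $\widetilde{\mathcal C}$ to doubly filtered spaces. On minimal resolutions it agrees with $\Phi$: there $M_f$ is a convex set of filtered maps containing $\Phi(f)$.*

### Previous work

Némethi proved invariance for the single height $h_0$ [N1, N2]. Ozsváth, Stipsicz and Szabó defined the knot complex and treated three of the five blow-ups at chain level [OSS]. Jackson reduced invariance to blow-ups and gave a chain-level argument for the other two [J]; an error in that argument is pointed out in [NC, §6]. Borodzik, Liu and Zemke identified the completed complex over $\mathbb F_2$ with the Floer complex [BLZ], which gives invariance at that level. Akhmechet, Johnson and Park proved invariance under the moves for a weighted version of the degree-zero homology [AJP].

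To my knowledge, the only previous proof of Theorems A and B in full is that of [NC]. It writes $X$ as a homotopy colimit and obtains homotopy inverses from spaces of homotopy coherent transformations. It also uses a connected sum formula, and it imports the main estimates for two of the moves from Némethi's proof. The reduction to blow-ups goes through Neumann's normal forms for manifolds with boundary. Naturality requires a second argument with homotopy colimits.

### What is new

The theorems are Niemi-Colvin's. The new contribution is a proof that uses none of the tools in the preceding paragraph.

1. One exchange of coordinates lifts every cube without loss of either height, for all five moves at once (Lemma 1(c)). Némethi's case is reproved along the way.
2. The homotopy inverse is the explicit map (4).
3. The spaces $M_f$ are defined directly and reduce to convex sets (Section 4).
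4. One large surgery reduces the classification of knots, including the action of a given diffeomorphism on spin$^c$ structures, to the closed case (Proposition 5).

The projection $P$ and the computation (1) go back to Némethi. Concavity along the fibres of $P$, and the aim of finding one lift for both heights, are taken from [NC]. Giving $v_0$ a very negative weight is Jackson's idea. The spaces $M_f$ are modelled on the classical notion of a carrier. The proof quotes three published results, stated in Section 3. They concern closed 3-manifolds and involve neither knots nor lattice homology.

## 2. Blow-ups

Let $N$ be a set of vertices of $\Gamma$ that is empty, a single vertex, or the two ends of an edge. It may contain $v_0$. The *blow-up* $\Gamma'$ has a new vertex $e$ of weight $-1$ joined to each vertex of $N$. The weights in $N\cap\mathcal V$ drop by one, and if $|N|=2$ the old edge is deleted. These are the five moves of [NC]. Primes denote objects attached to $\Gamma'$.

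Define $\iota:L\to L'$ by $\iota v=v+e$ for $v\in N\cap\mathcal V$ and $\iota v=v$ otherwise. Put $\delta=1$ if $v_0\in N$ and $\delta=0$ otherwise. Pairing with basis vectors shows that $\iota$ preserves the form and that
$$L'=\iota L\oplus\mathbb Ze\ \text{ (orthogonal sum)},\qquad \lambda'=\iota\lambda-\delta e .$$
So $\operatorname{Char}(L')$ consists of the vectors $\iota k+je$ with $k\in\operatorname{Char}(L)$ and $j$ odd.

Let $P:L'_{\mathbb R}\to L_{\mathbb R}$ be the linear map that kills $e$ and fixes the other vertices. It induces a bijection $\mathfrak t'\mapsto\mathfrak t$ of cosets. Topologically, $Z'=Z\#\overline{\mathbb{CP}}{}^2$ has the same boundary pair $(Y,K)$, and $\mathfrak t'$ and $\mathfrak t$ are the same spin$^c$ structure. Since $P\lambda'=\lambda$, the map $P$ commutes with $J$ and $J_{v_0}$.

Write $X=X(\Gamma,\mathfrak t)$ and $X'=X(\Gamma',\mathfrak t')$. Fix $k\in\mathfrak t$ and put $k'=\iota k-e$. Use $x\in\mathbb R^{\mathcal V}$ as coordinates for the point $k+2x\in X$, and $(x,y)\in\mathbb R^{\mathcal V}\times\mathbb R$ as coordinates for $k'+2x+2ye\in X'$. The cubes are now the standard unit cubes, and $P(x,y)=x$.

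To treat the two heights together, regard the index $i$ as a coordinate at $v_0$. For $i\in\{0,1\}$ and $z\in\mathbb Z^{\mathcal V}$, let $\xi=(i,z)$ be the vector with $\xi_{v_0}=i$ and $\xi_v=z_v$. Put
$$h(\xi)=h_i(z),\qquad s(\xi)=\sum_{v\in N}\xi_v .$$
For $y\in\mathbb Z$ and $d=y-s(\xi)$ we have
$$k'+2z+2ye+2i\lambda'=\iota(k+2z+2i\lambda)+(2d-1)e .$$
Squaring gives
$$h_i'(z,y)=h_i(z)-d(d-1).\tag{1}$$
Expanding $(k+2z+2i\lambda)^2$ gives
$$h(\xi)=\sum_{v\in\mathcal V\cup\{v_0\}}q_v(\xi_v)+2\sum_{\text{edges }uw\text{ of }\Gamma}\xi_u\xi_w\tag{2}$$
for certain functions $q_v$ of one variable.

**Lemma 1.**

(a) *The map $P:X'\to X$ is filtered.*

(b) *For all $x$, $i$ and $r$, the set $\{y\in\mathbb R: h_i'(x,y)\ge r\}$ is convex.*

(c) *For every cube $c$ of $X$ there is an integer $y_c$ such that $h_i'(c\times\{y_c\})=h_i(c)$ for both $i=0$ and $i=1$.*

*Proof.* Part (a) follows from (1), because $d(d-1)\ge0$ for integers $d$ and $P$ maps cubes onto cubes.

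For (b), note that $h_i'(x,y)\ge r$ exactly when $\lfloor y\rfloor$ and $\lceil y\rceil$ lie in $\{j\in\mathbb Z:h_i'(z,j)\ge r\}$ for every vertex $z$ of $\langle x\rangle$. These are sets of consecutive integers, since (1) is concave in $y$.

For (c), let $Q$ be the set of $\xi=(i,z)$ with $i\in\{0,1\}$ and $z$ a vertex of $c$. Call $\xi$ *tight* if $h(\xi)=h_i(c)$. If $\xi$ is not tight, then $h(\xi)\ge h_i(c)+2$.

Let $a=\min_Q s$. Since $|N|\le2$, the values of $s$ on $Q$ lie in $\{a,a+1,a+2\}$. By (1):

- the choice $y=a+1$ lowers $h$ by $2$ where $s=a+2$ and leaves it unchanged elsewhere;
- the choice $y=a+2$ lowers $h$ by $2$ where $s=a$ and leaves it unchanged elsewhere.

So one of these choices works unless there are tight $\xi,\eta\in Q$ with $s(\xi)=a$ and $s(\eta)=a+2$.

Suppose there are. Then $N=\{u,w\}$ and $\eta_u-\xi_u=\eta_w-\xi_w=1$. Since $\Gamma$ is a forest, deleting the edge $uw$ leaves $u$ and $w$ in different components. Let $B$ be one of these two components that does not contain $v_0$. Exchange the $B$-coordinates of $\xi$ and $\eta$ to obtain $\tilde\xi,\tilde\eta\in Q$. In (2), only the edge $uw$ changes its total contribution, so
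$$h(\tilde\xi)+h(\tilde\eta)-h(\xi)-h(\eta)=-2(\eta_u-\xi_u)(\eta_w-\xi_w)=-2 .$$
But the $v_0$-coordinates were not exchanged, so tightness gives $h(\tilde\xi)\ge h(\xi)$ and $h(\tilde\eta)\ge h(\eta)$. This is a contradiction. ∎

We join the lifts $c\times\{y_c\}$ by a partition of unity. Say that the points of $c$ and of $P^{-1}(c)$ *lie over* the cube $c$.

**Proposition 2.** *There are a filtered map $R:X\to X'$ and filtered homotopies $PR\simeq\mathrm{id}$ and $RP\simeq\mathrm{id}$. For every cube $c$ of $X$, the map $R$ and all stages of the homotopies send points over $c$ to points over $c$.*

*Proof.* Let $\varphi:\mathbb R\to\mathbb R$ be the continuous function that equals $n$ on $[n-\frac13,n+\frac13]$ for each integer $n$ and is affine in between. The functions
$$\rho_{\{n\}}(x)=\max(0,\,1-3|x-n|),$$
$$\rho_{[n,n+1]}(x)=\max\bigl(0,\,\min(1,\,3(x-n),\,3(n+1-x))\bigr)$$
form a locally finite partition of unity indexed by the cubes of $\mathbb R$. On $\mathbb R^{\mathcal V}$, apply $\varphi$ to each coordinate, and for $c=\prod_v c_v$ put $\rho_c(x)=\prod_v\rho_{c_v}(x_v)$. Then $\sum_c\rho_c=1$, and
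$$\rho_c(x)>0\quad\Longrightarrow\quad\varphi(x)\in c\subset\langle x\rangle .\tag{3}$$
This is immediate in one dimension and passes to products. Define
$$R(x)=\Bigl(\varphi(x),\ \sum_c\rho_c(x)\,y_c\Bigr).\tag{4}$$

If $\rho_c(x)>0$, then (3) and Lemma 1(c) give
$$h_i'(\varphi(x),y_c)\ge h_i'(c\times\{y_c\})=h_i(c)\ge h_i(x).$$
Lemma 1(b) now gives $h_i'(R(x))\ge h_i(x)$. So $R$ is filtered.

The segment from $x$ to $PR(x)=\varphi(x)$ stays in $\langle x\rangle$, so it gives a filtered homotopy $\mathrm{id}\simeq PR$.

For $\mathrm{id}\simeq RP$, move along the two segments
$$(x,y)\ \longrightarrow\ (\varphi(x),y)\ \longrightarrow\ R(x).$$
The first stays in the cube $\langle(x,y)\rangle$, so $h_i'\ge h_i'(x,y)$ along it. The second is vertical, and its endpoint satisfies $h_i'(R(x))\ge h_i(x)\ge h_i'(x,y)$. By Lemma 1(b), $h_i'\ge h_i'(x,y)$ along the second segment too.

Throughout, the first coordinate stays in $\langle x\rangle$. This proves the last assertion. ∎

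**Corollary 3.** *The map $P$ is a filtered homotopy equivalence, and it induces a bigraded chain homotopy equivalence over $\mathbb Z[U,V]$. In both settings $P$ commutes with $J$ and $J_{v_0}$, and its homotopy inverse commutes with them up to homotopy, in the sense of Theorem A.*

*Proof.* The map $P$ is cellular and filtered, so it induces a $\mathbb Z[U,V]$-linear chain map. By Proposition 2, this is an isomorphism on the homology of each summand $(m,n)$. Its mapping cone, indexed by the dimension of cubes, is therefore an exact complex of finite length of free $(m,n)$-graded modules. Such a complex splits, so the chain map is a graded chain homotopy equivalence.

In either setting, let $R$ be a homotopy inverse and let $T$ be one of the involutions. Then
$$RT\simeq RTPR=RPTR\simeq TR ,$$
and these homotopies respect the heights in the same way that $T$ does. ∎

## 3. Minimal forests and the proof of Theorem A

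A forest is *minimal* if it has no vertex of weight $-1$ and valence at most $2$, counting edges to $v_0$ in the marked case. Any such vertex $e$ can be blown down. The resulting lattice is $e^\perp$, which is still negative definite. So every marked forest is obtained from a minimal one by blow-ups.

We quote three results. Let $T$ be a nonempty minimal negative definite tree with all vertices weighted. Its plumbed manifold $Y(T)$ is the link of a normal surface singularity whose minimal good resolution has graph $T$.

**(N)** ([Neu, Theorems 1 and 2], [Mu].) The manifold $Y(T)$ is irreducible and is not $S^3$. Its oriented diffeomorphism type determines $T$.

**(P)** ([PP, Theorem 9.7].) The plumbing tori cut $Y(T)$ into circle bundles, one for each vertex. Every self-diffeomorphism of $Y(T)$ is isotopic to one that preserves this system of tori and unoriented circle fibrations.

**(M)** ([Mi], [Mc, p. 69].) The prime summands of a closed oriented 3-manifold are unique. The mapping class group of a connected sum of irreducible manifolds is generated by diffeomorphisms of the summands, interchanges of diffeomorphic summands, and slides. A *slide* of $A$ in $A\#B$ is the identity on the punctured $A$; on $B$ it is the end of an isotopy that carries the connected sum ball around a loop.

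We use them in the following form.

**Lemma 4.** *Let $G_1,G_2$ be minimal negative definite forests with all vertices weighted. Every diffeomorphism $Y(G_1)\to Y(G_2)$ acts on spin$^c$ structures as some signed isomorphism does.*

*Proof.* By (N) and (M), $G_1\cong G_2$. An isomorphism of weighted graphs is realized by a diffeomorphism of the plumbings. So we may assume $G_1=G_2$ and check the generators in (M).

A slide acts trivially on $\operatorname{Spin}^c(A\#B)=\operatorname{Spin}^c(A)\times\operatorname{Spin}^c(B)$, since it is isotopic to the identity on each closed factor. An interchange acts as a graph automorphism composed with diffeomorphisms of the summands.

It remains to treat a self-diffeomorphism of a summand $Y(T)$. By (P), we may assume that it preserves the tori and fibrations. On each torus it is then a product of two circle diffeomorphisms. The full diffeomorphism group of the circle deformation retracts to $O(2)$, so a further isotopy makes the map orthogonal on all fibres, first near the tori and then elsewhere. It now extends linearly over the disc bundles. The extension permutes the spheres up to orientation, so it acts on $\operatorname{Spin}^c(Z)=\operatorname{Char}(L)$ by a signed isomorphism. Restrict to the boundary. ∎

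**Proposition 5.** *Let $\Gamma_1,\Gamma_2$ be minimal marked forests and $f:(Y_1,K_1)\to(Y_2,K_2)$ a diffeomorphism. There is a signed isomorphism $g$ of marked forests with $g\mathfrak t=f_*\mathfrak t$ for every $\mathfrak t$.*

*Proof.* The map $f$ carries the framing $-n_1$ of $K_1$ to a framing $-n_2$ of $K_2$, where $n_2-n_1$ is independent of $n_1$. Give $v_0\in\Gamma_j$ the weight $-n_j$. Call the resulting forest $G_j$, and its lattice $\hat L_j=L_j\oplus\mathbb Zv_0$. The projection of $v_0$ orthogonal to $L_j$ is
$$\Sigma_j=v_0-\lambda_j,\qquad \Sigma_j^2=v_0\cdot\Sigma_j=-n_j-\lambda_j^2 .$$
Choose $n_1$ so large that $\Sigma_1^2,\Sigma_2^2<-2$ and that $-n_1,-n_2$ are smaller than all weights of $\Gamma_1$ and $\Gamma_2$. Then $G_1$ and $G_2$ are negative definite and minimal.

Let $W_j$ be the 2-handle cobordism from $Y_j$ to $Y(G_j)$. After an isotopy near $K_1$, the map $f$ extends to a diffeomorphism $F:W_1\to W_2$ that preserves the oriented cocore. Let $\hat f:Y(G_1)\to Y(G_2)$ be its restriction. Lemma 4 gives a signed isomorphism $\hat g:\hat L_1\to\hat L_2$ that agrees with $\hat f_*$ on spin$^c$ structures. Taking differences, they also agree on $H^2$. By the choice of weights, $\hat gv_0=\varepsilon v_0$ with $\varepsilon=\pm1$. Hence $\hat gL_1=L_2$ and $\hat g\Sigma_1=\varepsilon\Sigma_2$.

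We claim that $\varepsilon=1$. The boundary of the cocore is dual to the class of $\mu_j=\Sigma_j/\Sigma_j^2$ in $\hat L_j^*/\hat L_j$. So $\hat f_*[\mu_1]=[\mu_2]$, whereas $\hat g\mu_1=\varepsilon\mu_2$. If $\varepsilon=-1$, then $2\mu_2\in\hat L_2$, and $2\mu_2\cdot\mu_2=2/\Sigma_2^2$ is an integer. This contradicts $\Sigma_2^2<-2$. Thus $\varepsilon=1$, and $g=\hat g|_{L_1}$ satisfies $g\lambda_1=\lambda_2$.

Since $H_1(Z_j)=0$, restriction from $Z_j\cup W_j$ gives
$$\operatorname{Spin}^c(W_j)=\operatorname{Char}(\hat L_j)/2L_j .$$
Two classes with the same restriction to $Y(G_j)$ differ by a multiple of $2v_0$, and $v_0\cdot\Sigma_j\neq0$. So a class $[k]$ is determined by that restriction together with the number $k\cdot\Sigma_j$.

Now $\Sigma_j$ is the generator of $H_2(W_j;\mathbb Q)$ that has intersection number $1$ with the cocore. Hence $F_*\Sigma_1=\Sigma_2=\hat g\Sigma_1$. It follows that $F_*$ and $\hat g$ agree on $\operatorname{Spin}^c(W_1)$. Every spin$^c$ structure on $Y_1$ extends over $W_1$, so $f_*$ and $g$ agree on $\operatorname{Spin}^c(Y_1)$. ∎

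*Remark.* The result (P) and the generators in (M) serve only to follow individual spin$^c$ structures. To see that $\Gamma_1\cong\Gamma_2$, it is enough to use (N) and the uniqueness of prime summands: they give $G_1\cong G_2$, and $v_0$ is recognized by its weight. This is [NC, Theorem 1.4] for knots in rational homology spheres.

*Proof of Theorem A.* Blow $\Gamma_j$ down to a minimal marked forest $\bar\Gamma_j$, and let $g$ be given by Proposition 5. Take the composite
$$X(\Gamma_1,\mathfrak t)\xrightarrow{\ P\cdots P\ }X(\bar\Gamma_1,\mathfrak t)\xrightarrow{\ g\ }X(\bar\Gamma_2,f_*\mathfrak t)\xrightarrow{\ R\cdots R\ }X(\Gamma_2,f_*\mathfrak t).$$
The middle map is an isomorphism that commutes with both involutions. The outer maps have the required properties by Corollary 3. The same argument, with the chain homotopy inverses of Corollary 3, applies to the complexes. ∎

## 4. Proof of Theorem B

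For an object $a=(\pi,\mathfrak t)$, write $X_a=X(\Gamma_\pi,\mathfrak t)$, and let $\bar a$ be the corresponding object with the minimal resolution. Let $P_a:X_a\to X_{\bar a}$ forget the coordinates of the contracted curves. It is the composite of the maps $P$ along any sequence of blow-downs from $a$ to $\bar a$.

Let $f$ be a morphism of $\mathcal C$ from the triple underlying $a$ to the triple underlying $b$. Define $M_f(a,b)$ to be the space of filtered maps $F:X_a\to X_b$ such that
$$F\bigl(P_a^{-1}(c)\bigr)\subset P_b^{-1}\bigl(\Phi(f)c\bigr)\qquad\text{for every cube }c\text{ of }X_{\bar a},$$
with the compact-open topology. Put
$$\widetilde{\mathcal C}(a,b)=\coprod_f M_f(a,b).$$
Identity maps lie in $M_{\rm id}$, and composition of maps sends $M_{f'}(b,b')\times M_f(a,b)$ into $M_{f'f}(a,b')$. Composition is continuous because the spaces $X_a$ are locally compact Hausdorff. So $\widetilde{\mathcal C}$ is a topologically enriched category over $\mathcal C$, and $a\mapsto X_a$, $F\mapsto F$ is a continuous functor. It remains to show that $M_f(a,b)$ is contractible.

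First suppose that $a$ and $b$ are minimal. A continuous map that sends every cube $c$ into $\Phi(f)c$ is automatically filtered, because $\Phi(f)$ preserves heights. So $M_f(a,b)$ is the set of all such maps. It contains $\Phi(f)$, and it is convex because cubes are convex. It therefore contracts linearly to $\Phi(f)$.

Now let $a'$ be a blow-up of any object $a$. Each set $P_a^{-1}(c)$ is a union of cubes of $X_a$, and $P_{a'}=P_aP$. By Proposition 2,
$$P\in M_{\rm id}(a',a),\qquad R\in M_{\rm id}(a,a'),$$
and the two homotopies are paths in $M_{\rm id}(a,a)$ and $M_{\rm id}(a',a')$. Composition with $P$ and $R$ therefore gives homotopy equivalences
$$M_f(a',b)\simeq M_f(a,b),$$
and likewise in the second variable. By induction on the number of blow-ups, $M_f(a,b)\simeq M_f(\bar a,\bar b)$, which is contractible. ∎

In particular, every element of $M_f(a,b)$ is filtered homotopic to $R\cdots R\,\Phi(f)\,P\cdots P$. So the morphisms of $\widetilde{\mathcal C}$ are filtered homotopy equivalences, and they commute with both involutions up to homotopy.

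## References

[AJP] R. Akhmechet, P. K. Johnson, S. Park, *Knot lattice homology and q-series invariants for plumbed knot complements*, arXiv:2403.14461.

[BLZ] M. Borodzik, B. Liu, I. Zemke, *Lattice homology, formality, and plumbed L-space links*, arXiv:2210.15792.

[J] M. Jackson, *The invariance of knot lattice homology*, arXiv:2111.05229.

[Mc] D. McCullough, *Mappings of reducible 3-manifolds*, in Geometric and Algebraic Topology, Banach Center Publ. 18 (1986), 61–76.

[Mi] J. Milnor, *A unique decomposition theorem for 3-manifolds*, Amer. J. Math. 84 (1962), 1–7.

[Mu] D. Mumford, *The topology of normal singularities of an algebraic surface and a criterion for simplicity*, Publ. Math. IHÉS 9 (1961), 5–22.

[N1] A. Némethi, *Lattice cohomology of normal surface singularities*, Publ. Res. Inst. Math. Sci. 44 (2008), 507–543.

[N2] A. Némethi, *Normal Surface Singularities*, Springer, 2022.

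[Neu] W. D. Neumann, *A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves*, Trans. Amer. Math. Soc. 268 (1981), 299–344.

[NC] S. Niemi-Colvin, *Invariance and naturality of knot lattice homology and homotopy*, arXiv:2202.08941.

[OSS] P. Ozsváth, A. Stipsicz, Z. Szabó, *Knots in lattice homology*, Comment. Math. Helv. 89 (2014), 783–818; with appendix, arXiv:1208.2617.

[PP] P. Popescu-Pampu, *The geometry of continued fractions and the topology of surface singularities*, Adv. Stud. Pure Math. 46 (2007), 119–195; arXiv:math/0506432.
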